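\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\alg}{\textup{\textsc{alg}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tot}[1]{\langle #1\rangle}

\begin{document}

\title{The Randomized Competitive Ratio of Reordering Buffer Management is $(1+o(1))\ln\ln k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a $(1+o(1))\ln\ln k$-competitive randomized online algorithm for
reordering buffer management with arbitrary color weights, where $k$ is the
buffer size. We also prove a lower bound of $(1-o(1))\ln\ln k$, which holds
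even for unit weights. For unit weights, Avigdor-Elgrabli and Rabani (FOCS
2013) determined the ratio up to a constant factor. For general weights, the
best previous bounds were $O(\log k/\log\log k)$ and
$O((\log\log k\gamma)^2)$, where $\gamma$ is the ratio of the largest weight
to the smallest. Our algorithm maintains a deterministic fractional solution
that leaves a small part of the buffer unused, and rounds it online,
independently for each color. The analysis rests on an identity that divides
the algorithm's lag behind the optimum into three terms, each of which pays
for a different part of the cost.
\end{abstract}

\section{Introduction}

An instance of reordering buffer management (RBM) is a sequence of colored
items, together with a weight $w_c>0$ for each color $c$. A buffer holds the
first $k$ items that have not been output yet. An online algorithm
repeatedly outputs an item from the buffer, without seeing the items that
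have not entered it. It pays $w_c$ for every maximal run of color $c$ in its
output. The problem was introduced with unit weights by R\"acke, Sohler, and
Westermann~\cite{RSW02}, and with general weights by Englert and
Westermann~\cite{EW05}. It models a machine that has a setup cost for each
type of job and a limited ability to postpone jobs. The weighted problem is
also the star metric case of reordering in metric spaces~\cite{ERW10,KR17}.

This paper determines the randomized competitive ratio of RBM against an
oblivious adversary, including its leading constant. We give an algorithm
whose ratio, for every choice of weights, is at most
$$
\ln\ln k+O\!\left(\frac{\ln\ln k}{\ln\ln\ln k}\right),
$$
and we prove that for unit weights every algorithm has ratio at least
$\ln\ln k-O(\ln\ln\ln k)$. In particular, weights do not make the problem
asymptotically harder. The second-order term remains open.

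For unit weights, Adamaszek et al.~\cite{ACER11} proved a randomized lower
bound of $\Omega(\log\log k)$, and Avigdor-Elgrabli and Rabani~\cite{AR13b}
matched it up to a constant factor. The deterministic ratio is between
$\Omega(\sqrt{\log k/\log\log k})$ and $O(\sqrt{\log k})$~\cite{ACER11}. Less
was known for general weights. Let $\gamma$ be the ratio of the largest
weight to the smallest. The deterministic $O(\log k)$ bound of~\cite{EW05}
was improved to $O(\log k/\log\log k)$ in~\cite{AR10}, and to
$O(\sqrt{\log k})$ for $\gamma$ polynomial in $k$ in~\cite{ACER11}.
Avigdor-Elgrabli, Im, Moseley, and Rabani~\cite{AIMR15} gave a randomized
$O((\log\log k\gamma)^2)$-competitive algorithm. Our bound removes both the
square and the dependence on $\gamma$. To our knowledge, no
$o(\log k/\log\log k)$ bound independent of $\gamma$ was known, even with
randomization. Offline, there is a constant factor approximation for unit
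weights~\cite{AR13a}, and an $O(\log\log\log k\gamma)$-approximation for
general weights~\cite{IM14,IM15}.

The outline of our algorithm comes from~\cite{AR13b}. A deterministic
fractional solution is computed online and then rounded. Colors with fewer
than $k/\mathrm{polylog}\,k$ items in the buffer are removed by a
multiplicative update, and colors with more items are removed integrally. The
multiplicative update is of the kind used for weighted paging~\cite{BBN12}.
Starting it at about $1/\log k$, to get a ratio of $O(\log\log k)$, is an
idea of Adamaszek et al.~\cite{ACER12}, who used it for block devices.
Evicting a color when a counter reaches a multiple of its weight goes back
to~\cite{EW05,AR10}. Our doubling arguments are adapted
from~\cite{EW05,AR10,AR13b}. Randomized rounding was applied to the weighted
problem in~\cite{IM14,AIMR15}.

We depart from this work in two ways. The first is that our fractional
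solution is not a solution of the linear program of~\cite{AR10,AR13b}, which
packs batches of items into output slots. A fractional eviction removes only
items that have already arrived. The right to serve future items for free is
held by at most one color at a time, and that color is chosen
deterministically. Different colors can therefore be rounded independently.
The buffer overflows so rarely that we can afford to serve each overflowing
item separately, whatever its weight. Rounding thus loses a factor of
$1+O(1/k)$, plus the cost of emptying the buffer at the end.

The second is that we compare the algorithm directly with an optimal solution
for the same buffer size. The count of items that the optimum has served and
we have not is a sum of three terms. One pays for the fractional evictions,
one for the integral evictions of colors that the optimum is not serving, and
one for the integral evictions of the color that it is serving. The terms do
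not overlap, which is why the leading constant is $1$. The third term may be
negative. However, it cannot increase while the optimum stays at one color,
and this limits the damage to a lower order term.

As in~\cite{ACER11}, the lower bound uses colors of many different sizes and
hides which of them will receive more items. In our distribution the colors
evolve independently. The buffer constraint can then be replaced by a price
on waiting, and what remains is a stopping problem for a single color, with
value about $\ln\ln k$.

Section~\ref{sec:prelim} fixes the model and states the main theorem.
Section~\ref{sec:frac} describes the fractional algorithm,
Section~\ref{sec:analysis} analyzes it, and Section~\ref{sec:round} rounds
it. Section~\ref{sec:lower} contains the lower bound. Only the leading
constant is optimized.

\section{Preliminaries}\label{sec:prelim}

The items are $1,\dots,n$, and item $i$ has color $c(i)$. We use the
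following \emph{server model with capacity $k$}. A server stands at one color
at a time, and initially it is nowhere. In step $t$, item $t$ arrives, and
then the server may make any number of moves. A move to color $c$ costs
$w_c$. An item that has arrived is \emph{pending} until the server is at its
color, at which point it is \emph{served}. At the end of every step at most
$k$ items may be pending. After step $n$ the end of the input is announced,
and the remaining items must be served.

\begin{fact}
RBM with a buffer of size $k+1$ is equivalent to the server model with
capacity $k$, both offline and online.
\end{fact}

\begin{proof}
The $j$-th output of an RBM solution is among the first $j+k$ items, and an
online algorithm chooses it after seeing only these items. Let the server
move to its color, unless it is already there, in step $j+k$ (or after the
end, if $j+k>n$). Then at least $t-k$ items are served by the end of step
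$t$. Conversely, given a server schedule, output the items in the order in
which they are served. If $j+k\le n$, the $j$-th of them is served by the end
of step $j+k$, so it is in the buffer and is known in time. Neither
conversion increases the cost.
\end{proof}

Changing $k$ by one does not affect our bounds, so from now on $k$ is the
capacity. We assume throughout that $k$ is larger than an absolute constant,
and all the constants hidden by $O(\cdot)$ are absolute. We write
$\lambda=\ln\ln k$. We denote by $\opt$ an optimal schedule and also its
cost. The total weight of the colors that appear in the input is at most
$\opt$. We need the Chernoff bound in the following form.

\begin{fact}\label{f:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,m]$, and
let $\E Y\le\nu$. For $\Delta>0$,
$\Pr[Y\ge\nu+\Delta]\le\exp\left(-\Delta^2/(m(2\nu+\Delta))\right)$.
\end{fact}

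\begin{theorem}\label{thm:main}
There is a randomized online algorithm for RBM whose cost $\alg$ satisfies,
for all weights and all inputs,
$$
\E\,\alg\le\left(\ln\ln k+O\!\left(\frac{\ln\ln k}{\ln\ln\ln k}\right)\right)\cdot\opt .
$$
Even for unit weights, and even if an additive constant is allowed, every
randomized online algorithm has competitive ratio at least
$\ln\ln k-O(\ln\ln\ln k)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:frac}, the fractional algorithm has cost
$F+G\le(\lambda+O(\lambda/\ln\lambda))\,\opt$. By Lemma~\ref{lm:round}, it
can be rounded online at expected cost at most $(1+2/k)(F+G+\opt)$. The lower
bound is Theorem~\ref{thm:lower}.
\end{proof}

\section{The Online Fractional Solution}\label{sec:frac}

The parameters of the algorithm are
$$
\eps=\frac1{\lambda\ln k},\qquad K=(1-\eps)k,\qquad
m=\left\lceil\frac{k}{\ln^4k}\right\rceil,\qquad s=\sqrt\lambda .
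$$
We also put $L=\ln(1+1/\eps)=\lambda+\ln\lambda+o(1)$. Note that
$2\le 2m\le\eps k$.

The algorithm keeps a set $B$ of \emph{live} items, and $B_c$ denotes the
live items of color $c$. For each live item $i$, the value $x_i\in[0,1)$ is
the fraction of $i$ that has been removed. The \emph{volume} of color $c$ is
$V_c=\sum_{i\in B_c}(1-x_i)$, and $V=\sum_cV_c$. A color is \emph{small} if
$|B_c|<m$, and \emph{large} otherwise. Each color has a variable $X_c$, the
total amount of its fractional evictions, and a counter $q_c$. Both are
initially $0$. At most one color is \emph{open}, and initially none is. Step
$t$ has two parts.

\emph{Part 1:} If $c(t)$ is open, item $t$ is \emph{discarded}. Otherwise it
is \emph{admitted}, that is, it joins $B$ with $x_t=0$.

\emph{Part 2:} If $V\le K$, nothing happens. Otherwise we \emph{close} the
open color, if there is one, and run a continuous clock $\mu$ until $V\le K$.
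While the clock runs, all colors evolve simultaneously as follows.

\begin{itemize}
\item If $c$ is small, then $X_c$ and all the $x_i$ with $i\in B_c$ increase
at the common rate
\begin{equation}\label{eq:rate}
\frac{dX_c}{d\mu}=\frac1{w_c}\sum_{i\in B_c}(x_i+\eps).
\end{equation}
An item leaves $B$ when its $x_i$ reaches $1$.
\item If $c$ is large, then $X_c$ and the $x_i$ with $i\in B_c$ do not
change, and $dq_c/d\mu=|B_c|$. When $q_c$ equals $sw_c$ we \emph{flush} $c$:
all of $B_c$ leaves $B$, the counter $q_c$ is reset to $0$, and $c$ becomes
open. If several colors qualify at once, we flush only one, and the others
wait for the next run of the clock.
\end{itemize}

The clock always stops, because every color with live items makes progress at
a rate bounded away from zero.

\begin{observation}\label{obs:basic}
At all times, each color has at most $m-1$ live items with $x_i>0$. A flush
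ends the step in which it occurs. At the end of each step $V\le K$, and while
the clock runs $K\le V\le K+1\le k$. Finally, $|B_c|\le k$ always.
\end{observation}

\begin{proof}
The values $x_i$ of a color grow only when it has at most $m-1$ live items.
This gives the first assertion, and hence
\begin{equation}\label{eq:vc}
V_c\ge|B_c|-m+1 .
\end{equation}
An arrival adds at most $1$ to $V$, so $V\le K+1$ always. By~\eqref{eq:vc}, a
flush removes volume at least $1$, so it stops the clock. Also,
$|B_c|\le K+m\le k$.
\end{proof}

A large color stays large until it is flushed. We call a maximal period
during which $c$ is large a \emph{large period} of $c$. For such a period
$Q$,
\begin{equation}\label{eq:period}
\int_Q|B_c|\,d\mu\le sw_c,\quad\text{with equality if $Q$ ends with a flush.}
\end{equation}

The cost of the fractional solution is $F+G$. Here $F=\sum_cw_cX_c$, taken at
the end of step $n$, and $G$ is the sum over all flushes of the weight of the
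flushed color. The next section proves the following bound.

\begin{theorem}\label{thm:frac}
$F+G\le(\lambda+O(\lambda/\ln\lambda))\cdot\opt$.
\end{theorem}

\section{Analyzing the Fractional Algorithm}\label{sec:analysis}

We may assume that $\opt$ makes a move in step $1$, since making its first
move earlier does no harm. We interleave $\opt$ with the algorithm. In each
step, first the item arrives and Part~1 is executed, then $\opt$ makes its
moves, and then Part~2 is executed. A \emph{moment} is a point of this
interleaved process. Let $P$ be the set of items currently pending in $\opt$,
and let $a$ be the current color of its server. Then $P$ has no item of color
$a$, and $|P|\le k$ throughout Part~2.

A \emph{visit} is the period from one move of $\opt$ to its next move, or to
the end. The cost $\opt$ is the sum over all visits of the weight of the
visited color. Let $I_v$ be the set of items served in visit $v$, and let
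$P_v=P\cap I_v$. The sets $P_v$ partition $P$.

Let $T$ be the final value of the clock. For a quantity $f$ that varies
during the process, write $\tot f=\int_0^Tf\,d\mu$. Put $B'=B\setminus B_a$
and $V'=V-V_a$, and define
$$
b=|B'\setminus P|,\qquad A=|P\setminus B|,\qquad
H=\sum_{i\in B'}x_i,\qquad D=V'-|P| .
$$
Thus $b$ counts the items, of colors other than $a$, on which the algorithm
is behind $\opt$, and $A$ counts the items on which it is ahead. We have
$|B'|-|P|=b-A$ and $|B'|=V'+H$. This gives the identity on which the analysis
is based:
\begin{equation}\label{eq:identity}
b=A+H+D .
\end{equation}
We write $D^+=\max\{D,0\}$ and $D^-=\max\{-D,0\}$.

\subsection{Bounding the lag}

\begin{claim}\label{cl:wait}
Let $S$ be a set of items of color $c$ that have all arrived by a given
moment. The integral of $|S\cap B|$ over the clock time after that moment is
at most $(L+s)w_c$.
\end{claim}

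\begin{proof}
Let $\xi$ be the increase in $X_c$ since the given moment. Every
$i\in S\cap B$ has $x_i\ge\xi$, so $\xi<1$ as long as
$S\cap B\ne\emptyset$. When $c$ is small, \eqref{eq:rate} gives
$w_c\,d\xi\ge(\xi+\eps)|S\cap B|\,d\mu$. So the time when $c$ is small
contributes at most $w_c\int_0^1d\xi/(\xi+\eps)=Lw_c$. A flush of $c$ after
the given moment removes all of $S$ from $B$ for good. Hence only one large
period contributes, and by~\eqref{eq:period} it contributes at most $sw_c$.
\end{proof}

\begin{corollary}\label{cor:wait}
We have $\tot b\le(L+s)\,\opt$ and
$\tot{|P|}\le2\tot A+2(L+s)(1+\log_2k)\,\opt$.
\end{corollary}

\begin{proof}
An item counted by $b$ has been served by $\opt$, and its color is not $a$.
So it belongs to $I_v$ for a visit $v$ that has ended. Applying
Claim~\ref{cl:wait} to each $I_v$, from the end of $v$, proves the first
bound.

For the second bound, fix a visit $v$. For $2^j\le\min\{k,|I_v|\}$, let $S_j$
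consist of the first $2^j$ items of $I_v$. The set $P_v$ is always a prefix
of $I_v$. So when $2^j\le|P_v|<2^{j+1}$, we have $S_j\subseteq P_v$, and
$$
|P_v|\le2|S_j|\le2|P_v\setminus B|+2|S_j\cap B| .
$$
Integrate this, applying Claim~\ref{cl:wait} to each of the at most
$1+\log_2k$ sets $S_j$ from the arrival of its last item. Then sum over $v$,
using $\sum_v|P_v\setminus B|=A$.
\end{proof}

Next we control the term $D$.

\begin{claim}\label{cl:mono}
During a visit, $|P|$ does not decrease and $D$ does not increase. At a
moment when the algorithm closes the color $a$, we have $V'>K$ and
$D>-\eps k$.
\end{claim}

\begin{proof}
During a visit, an arrival of color $a$ changes neither $P$ nor $V'$. Any
other arrival increases $|P|$ by $1$ and $V'$ by at most $1$. Part~2 does not
change $P$ and does not increase $V'$. An open color has no live items, so
when $a$ is closed we have $V'=V>K$, while $|P|\le k$.
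\end{proof}

\begin{claim}\label{cl:neg}
$\tot{D^-}\le2\eps kT+s\cdot\opt$.
\end{claim}

\begin{proof}
Fix a visit, with color $a$. While the clock runs, $V\ge K$ and $|P|\le k$,
so
\begin{equation}\label{eq:dlow}
D\ge-\eps k-|B_a| .
\end{equation}
In particular, $D\ge-2\eps k$ when $a$ is small. Now consider the large
periods of $a$ that meet the visit. Between two consecutive ones, $a$ is
flushed, and then it is closed before it admits items again. This closing
occurs within the visit. By Claim~\ref{cl:mono}, $D>-\eps k$ at all earlier
moments of the visit. Therefore $D^-$ can exceed $2\eps k$ only in the last
of these periods. By~\eqref{eq:dlow} and~\eqref{eq:period}, the integral of
the excess is at most $sw_a$. Sum over all visits.
\end{proof}

\begin{lemma}\label{lm:budget}
$\tot{A+H+D^+}\le(L+2s)\,\opt+2\eps kT$.
\end{lemma}

\begin{proof}
By~\eqref{eq:identity}, $A+H+D^+=b+D^-$. Apply Corollary~\ref{cor:wait} and
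Claim~\ref{cl:neg}.
\end{proof}

\subsection{Bounding the cost}

We charge $F$ to $H$, and $G$ to $A$ and $D^+$.

\begin{lemma}\label{lm:F}
$F\le(1+\eps)\tot H+2\eps kT$.
\end{lemma}

\begin{proof}
We have $|B|=V+\sum_{i\in B}x_i$. By Observation~\ref{obs:basic},
$\sum_{i\in B}x_i\le H+m$ and $V\le k$. So by~\eqref{eq:rate}, the rate of
increase of $\sum_cw_cX_c$ is at most
$$
\sum_{i\in B}(x_i+\eps)=(1+\eps)\sum_{i\in B}x_i+\eps V
\le(1+\eps)(H+m)+\eps k\le(1+\eps)H+2\eps k .
\qedhere
$$
\end{proof}

\begin{lemma}\label{lm:G}
$G\le\tot{A+D^+}+2\eps kT+N\cdot\opt$, where
$N=4+\log_s(k/m)+\log_s(2/\eps)$.
\end{lemma}

\begin{proof}
Consider a flush of color $c$ that removes $\ell\ge m$ items and ends the
large period $Q$. Let $|Q|$ be the length of $Q$ in clock time. Since $B_c$
only grows during $Q$, \eqref{eq:period} gives
\begin{equation}\label{eq:flush}
w_c\le\frac{\ell}{s}\cdot|Q| .
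\end{equation}
The \emph{lifetime} of the flush is the period since the previous flush of
$c$, or since the start of the process if there was none. It contains $Q$ and
the arrivals of all $\ell$ items. The lifetimes of the flushes of one color
do not overlap. There are three cases.

\emph{Case 1: $\opt$ moves to $c$ or away from $c$ during the lifetime.}
There are at most two such flushes for each visit to $c$. Their total cost,
over all colors, is at most $2\,\opt$.

\emph{Case 2: $\opt$ is away from $c$ throughout the lifetime.}
The flushed items are pending in $\opt$ until its next visit $v$ to $c$, and
we assign the flush to $v$. Number the flushes assigned to $v$ by
$1,\dots,r$ in order. Let their sizes be $\ell_j$ and their large periods be
$Q_j$, and put $\sigma_j=\ell_1+\dots+\ell_j$. From flush $j$ until $v$
begins, the $\sigma_j$ items of the first $j$ flushes belong to
$P_v\setminus B$. In particular $m\le\sigma_1<\dots<\sigma_r\le k$.

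If $j>1$ and $\ell_j\le s\sigma_{j-1}$, then by~\eqref{eq:flush},
$$
w_c\le\sigma_{j-1}|Q_j|\le\int_{Q_j}|P_v\setminus B|\,d\mu .
$$
Every other $j>1$ has $\sigma_j>s\sigma_{j-1}$, so there are at most
$\log_s(k/m)$ such indices. Adding $j=1$ and summing over $v$, the flushes of
this case cost at most $\tot A+(1+\log_s(k/m))\,\opt$.

\emph{Case 3: $\opt$ is at $c$ throughout the lifetime.}
The lifetime lies within one visit $v$, during which $a=c$. Number the
flushes of this kind in $v$ by $1,\dots,r$, with sizes $\ell_j$ and large
periods $Q_j$. As $\opt$ is initially nowhere, each of their lifetimes starts
with a flush of $c$. So the lifetime of flush $j$ contains a closing of $c$,
which precedes $Q_j$. Let $u_j$ be the value of $D+2\eps k$ at that closing.
By Claim~\ref{cl:mono} and Observation~\ref{obs:basic},
$$
2k\ge u_1\ge u_2\ge\dots\ge u_r>\eps k .
$$
At the $j$-th closing, $V'>K$. Just before flush $j$, we have
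$V'=V-V_c\le K-(\ell_j-m)$ by~\eqref{eq:vc}. Since $|P|$ does not decrease,
$D$ drops by at least $\ell_j-m$ between these moments. Hence, for $j<r$,
$$
u_j\ge u_{j+1}+\ell_j-m\ge\ell_j .
$$

If $j<r$ and $\ell_j\le su_{j+1}$, then by~\eqref{eq:flush} and the
monotonicity of $D$,
$$
w_c\le u_{j+1}|Q_j|\le\int_{Q_j}(D^++2\eps k)\,d\mu .
$$
Every other $j<r$ has $u_j\ge\ell_j>su_{j+1}$, so there are at most
$\log_s(2/\eps)$ such indices. The periods $Q_j$ of this case are disjoint
over all visits, because each is contained in its visit. Adding $j=r$ and
summing over $v$, the flushes of this case cost at most
$\tot{D^+}+2\eps kT+(1+\log_s(2/\eps))\,\opt$.
\end{proof}

It remains to bound the terms $\eps kT$. The next lemma plays the role that
resource augmentation plays in~\cite{ACER12,AR13b}.

\begin{lemma}\label{lm:clock}
$\eps kT\le O(1)\cdot\opt+2\eps sG$.
\end{lemma}

\begin{proof}
While the clock runs, $K\le V=|P|+D+V_a\le|P|+D^++|B_a|$. Each color has at
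most one large period that does not end with a flush. So
by~\eqref{eq:period}, $\tot{|B_a|}\le mT+s(G+\opt)$. Together with
Corollary~\ref{cor:wait}, this gives
$$
(K-m)T\le2\tot{A+D^+}+2(L+s)(1+\log_2k)\,\opt+s(G+\opt).
$$
Applying Lemma~\ref{lm:budget}, we get
$(K-m-4\eps k)T\le O(\lambda\ln k)\,\opt+sG$. The left-hand side is at least
$kT/2$. Multiply by $2\eps=2/(\lambda\ln k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By Lemmas~\ref{lm:F}, \ref{lm:G}, and~\ref{lm:budget},
\begin{align*}
F+G&\le(1+\eps)\tot{A+H+D^+}+4\eps kT+N\cdot\opt\\
&\le\big((1+\eps)(L+2s)+N\big)\opt+7\eps kT .
\end{align*}
By Lemma~\ref{lm:clock},
$(1-14\eps s)(F+G)\le(L+2s+N+O(1))\,\opt$. Now
$L+2s=\lambda+O(\sqrt\lambda)$ and $\eps s\lambda=o(1)$. Both $k/m$ and
$2/\eps$ are at most $\ln^4k$, so $N=O(\lambda/\ln\lambda)$.
\end{proof}

\section{Online Rounding}\label{sec:round}

The fractional algorithm is deterministic and runs on its own. Nothing that
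happens in the rounding is fed back to it.

\subsection{The rounding algorithm}

When a color $c$ first appears, we draw $\theta_c$ uniformly from $[0,1)$,
independently of the other colors. In step $t$ we execute the step of the
fractional algorithm, and then we apply the following rules in order.

\emph{Rule 1:} Move, in any order, to each color $c$ for which
$\lfloor X_c+\theta_c\rfloor$ increased in this step.

\emph{Rule 2:} If a color was flushed in this step, move to it.

\emph{Rule 3:} If more than $k$ items are pending, move to $c(t)$, and then
move to the open color if there is one. We call this a \emph{repair}.

When the end of the input is announced, we move once to each color that has
pending items.

\subsection{Performance guarantees}

\begin{claim}\label{cl:repair}
The schedule is feasible. A repair can occur only in a step whose item is
admitted, and in each step it has probability at most $k^{-2}$.
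\end{claim}

\begin{proof}
Suppose that at most $k$ items are pending before step $t$. If more than $k$
are pending after Rule~2, then there are exactly $k+1$, and item $t$ is one
of them. The repair serves it. This proves feasibility.

If a color is open at the end of a step, then the server is at that color.
Indeed, either the color was flushed in this step, or it was open before and
the clock did not run. In the first case Rules~2 and~3 leave the server
there. In the second case Rules~1 and~2 make no move, and Rule~3 returns to
it. Therefore a discarded item is served on arrival and causes no repair.

Consider the moment after Rule~2. Let $B^*$ be the set of live items $i$ for
which $\lfloor X_{c(i)}+\theta_{c(i)}\rfloor$ has not changed since $i$
arrived. Discarded items have been served, and so have flushed items. If an
item left $B$ because $x_i$ reached $1$, then $X_{c(i)}$ grew by $1$ after it
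arrived, so Rule~1 has served it. Rule~1 has also served the items of
$B\setminus B^*$. Thus every pending item is in $B^*$.

For a live item $i$, the value $x_i$ is the increase in $X_{c(i)}$ since its
arrival. So $\Pr[i\in B^*]=1-x_i$, and $\E|B^*|=V\le K$. Each live item with
$x_i=0$ contributes the constant $1$ to $|B^*|$. The other live items of
color $c$ contribute a function of $\theta_c$ with values in $[0,m]$, by
Observation~\ref{obs:basic}. By Fact~\ref{f:chernoff},
$$
\Pr\big[|B^*|>k\big]\le\exp\left(-\frac{\eps^2k}{2m}\right)
\le\exp\left(-\frac{\ln^2k}{4\lambda^2}\right)\le k^{-2}.
\qedhere
$$
\end{proof}

\begin{lemma}\label{lm:round}
The expected cost of the schedule is at most $(1+2/k)(F+G+\opt)$.
\end{lemma}

\begin{proof}
Since $\E\lfloor X_c+\theta_c\rfloor=X_c$, the expected cost of Rule~1 is at
most $F$. Rule~2 costs at most $G$, and the final moves cost at most $\opt$.

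Let $o_t$ be the weight of the color that is open at the end of step $t$, or
$0$ if there is none. By Claim~\ref{cl:repair}, the expected cost of the
repairs is at most $k^{-2}\sum_t(w_{c(t)}+o_t)$, where $t$ ranges over the
admitted items.

Consider the admitted items of color $c$. At most $mX_c$ of them leave $B$ by
reaching $x_i=1$, because fewer than $m$ values $x_i$ grow together with
$X_c$. At most $k$ leave in each flush, and at most $k$ are live at the end.
Hence $\sum_tw_{c(t)}\le k(F+G+\opt)$.

After a flush, each admitted item increases $V$ by $1$, and the flushed color
is closed as soon as $V>K$. So a flush accounts for at most $K+1\le k$ of the
terms $o_t$, and $\sum_to_t\le kG$. The repairs therefore cost at most
$(2/k)(F+G+\opt)$ in expectation.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section all weights are $1$.

\begin{theorem}\label{thm:lower}
Suppose that a randomized online algorithm satisfies
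$\E\,\alg\le\rho\cdot\opt+C$ on all inputs, where $C$ may depend on $k$. Then
$\rho\ge\lambda-O(\ln\lambda)$.
\end{theorem}

\subsection{The input distribution}

Put
$$
M=\lceil\ln k\rceil,\qquad J=\left\lfloor\frac{\ln k}{2\ln M}\right\rfloor,
\qquad\bar k=\left(1-\frac1M\right)k,\qquad\tau=\frac{2\bar k}{J},
\qquad p_j=\frac{M^j}{\tau}.
$$
Then $M^J\le\sqrt k$, $J\le M-1$, $\ln J=\lambda-O(\ln\lambda)$, and
$p_j\le1/M$ for $j\le J$.

Fix a large integer $R$. There are $R$ colors $1,\dots,R$, which evolve in
rounds $1,2,\dots$. Color $c$ draws a \emph{final level} $f_c$ uniformly from
$\{0,\dots,J\}$, and it enters level $0$ in round $c$. If it enters a level
$j<f_c$ in round $r$, then it enters level $j+1$ in round $r+S$, where
$S\ge1$ is geometric with $\Pr[S>d]=(1-p_j)^d$. It stays at level $f_c$
forever. All these choices are independent. When a color enters level $j$,
new items of this color arrive consecutively, bringing its total number of
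items to $M^j$. Within a round the colors are handled in increasing order.
The input consists of the items of the first $R$ rounds. The later rounds are
used only in the analysis.

Let $z_c(r)=M^j$ if at the end of round $r$ color $c$ is at a level $j<f_c$,
and let $z_c(r)=0$ otherwise. A non-final level $j$ lasts $\tau/M^j$ rounds
in expectation, and $\E f_c=J/2$. Thus
\begin{equation}\label{eq:z}
\E\sum_{r\ge1}z_c(r)=\bar k\ \text{ for every $c$},\qquad
\E\sum_cz_c(r)\le\bar k\ \text{ for every $r$}.
\end{equation}
The second relation follows from the first, because the colors are copies of
one process with distinct time shifts. For the same reason, in any round at
most one color in expectation enters its final level.

\begin{lemma}\label{lm:lbopt}
$\E\,\opt\le(1+1/k)R$.
\end{lemma}

\begin{proof}
Let $U_r=\sum_c\max\{z_c(r-1),z_c(r)\}$, and call round $r$ \emph{bad} if
$U_r>k$. The value $z_c$ decreases only when $c$ enters its final level. So
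$\E U_r\le\bar k+\sqrt k\le k-k/(2M)$. The terms of $U_r$ are independent and
lie in $[0,\sqrt k]$. Hence $\E U_r^2\le2k^2$, and by Fact~\ref{f:chernoff} a
round is bad with probability at most $\exp(-\sqrt k/(8M^2))$.

Consider the following schedule. It moves to each color when the first item
of its final level arrives, or at the end of the input if this never happens.
These moves cost $R$. In a bad round, it also moves to every color that
receives items, when the first of them arrives.

At the end of round $r$, color $c$ has at most $z_c(r)$ pending items. In a
round that is not bad, at most $U_r\le k$ items are pending at the end of
each step. In a bad round the number of pending items does not increase. So
the schedule is feasible. In a bad round at most $1+U_r\le2U_r$ colors
receive items. By the Cauchy--Schwarz inequality, the expected extra cost per
round is at most $2\sqrt2\,k\exp(-\sqrt k/(16M^2))\le1/k$.
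\end{proof}

\subsection{The cost of an online algorithm}

Fix a deterministic online algorithm. The moves of step $t$ belong to the
round in which item $t$ arrives, and we ignore the moves made after the end
is announced. Say that a color is \emph{cleared} when the server leaves it.
We extend this notion past round $R$ as follows. At the start of round $R+1$,
we clear the color of the server and all the colors with pending items. From
then on, we clear a color whenever the items of a new level have arrived.
Every clearing is determined by the process up to that point.

Let $\Gamma_c$ be the number of times that $c$ is cleared. A color that
receives items after round $R$ has $z_c(R)\ge1$, and it enters at most $J$
more levels. So by~\eqref{eq:z},
\begin{equation}\label{eq:gamma}
\E\sum_c\Gamma_c\le\E\,\alg+(k+1)+Jk .
\end{equation}
Let $y_c(r)$ be the number of items of color $c$ that, at the end of round
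$r$, have arrived since $c$ was last cleared (all of its items so far, if it
was never cleared). For $r\le R$ these items are pending, unless the server
is at $c$. Thus $\sum_cy_c(r)\le k+\sqrt k$ for $r\le R$, and $y_c(r)=0$ for
$r>R$. Together with~\eqref{eq:z}, this gives
\begin{equation}\label{eq:slack}
\frac1\tau\,\E\sum_c\sum_{r\ge1}\big(y_c(r)-z_c(r)\big)
\le\frac{R(k+\sqrt k-\bar k)}{\tau}\le\frac{2Rk}{M\tau}=\frac{RJ}{M-1}\le R .
\end{equation}
Put $\beta=1-1/\lambda$, and define
$$
\Phi_c=\Gamma_c+\frac\beta\tau\sum_{r\ge1}\big(y_c(r)-z_c(r)\big).
$$

\begin{lemma}\label{lm:color}
For every color $c$, $\E\,\Phi_c\ge\lambda-O(\ln\lambda)$.
\end{lemma}

\begin{proof}
We divide $\Phi_c$ into \emph{shares}, one for each level that $c$ enters. A
clearing goes to the level of the latest item of color $c$ that has arrived.
(Clearings before the first item can be dropped.) The term of round $r$ goes
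to the level of $c$ at the end of that round. The share of a final level is
nonnegative, so we may ignore level $J$.

Fix $j<J$. Condition on the evolution of all the other colors, on the event
that $c$ enters level $j$ in a given round $r_0$, and on the earlier history
of $c$. Then $f_c=j$ with probability $\pi=1/(J-j+1)$. Otherwise $c$ stays at
level $j$ for $S$ rounds, where $S$ is geometric with parameter $p=p_j$.

Consider the run in which $f_c=j$. Let $r_0+d$ be the round in which $c$ is
first cleared after the first item of level $j$ has arrived. The number
$d\ge0$ is finite, and it is determined by the conditioning. Put
$u=(1-p)^d$ and $\alpha=\beta(1-1/M)^2$. At least $(1-1/M)M^j$ items arrive
at level $j$. So in this run $y_c(r)\ge(1-1/M)M^j$ for $r_0\le r<r_0+d$,
while $z_c(r)=0$ for $r\ge r_0$. The share of level $j$ is therefore at least
$$
\beta\left(1-\frac1M\right)pd\ge\alpha\ln\frac1u ,
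$$
where we used $\ln(1/u)\le pd/(1-p)$ and $p\le1/M$.

If $f_c>j$, the run agrees with the previous one through round $r_0+S-1$. So
level $j$ receives a clearing whenever $S>d$, which has probability $u$.
Moreover, $y_c(r)\ge(1-1/M)M^j$ for $\min\{d,S\}$ of its rounds, and
$z_c(r)=M^j$ for all $S$ of them. We have $\E\min\{d,S\}=(1-u)/p$ and
$\E S=1/p$. So in this case the expected share is at least
$$
u+\beta\left(1-\frac1M\right)(1-u)-\beta\ge\frac u\lambda-\frac1M .
$$

Put $g=(J-j)/\lambda$, so that $(1-\pi)/\lambda=\pi g$. Combining the two
cases, and using $\alpha\le1$ and $gu\ge\ln(gu)$, the conditional expectation
of the share is at least
$$
\pi gu+\pi\alpha\ln\frac1u-\frac1M
\ge\pi\alpha\left(gu+\ln\frac1u\right)-\frac1M
\ge\pi\alpha\ln g-\frac1M .
$$
This bound no longer depends on $d$. Since $\Pr[f_c\ge j]\cdot\pi=1/(J+1)$
and $\ln J!\ge J\ln J-J$, we obtain
$$
\E\,\Phi_c\ge\frac{\alpha}{J+1}\sum_{j=0}^{J-1}\ln\frac{J-j}{\lambda}-\frac JM
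\ge\frac{\alpha J}{J+1}\,(\ln J-1-\ln\lambda)-1 .
$$
Finally, $\alpha J/(J+1)=1-O(1/\lambda)$ and $\ln J=\lambda-O(\ln\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lm:color}, \eqref{eq:slack}, and~\eqref{eq:gamma}, every
deterministic online algorithm has expected cost at least
$$
R\,(\lambda-O(\ln\lambda))-(k+1)-Jk
$$
on our distribution. Averaging over the random bits, the same holds for the
given randomized algorithm. By Lemma~\ref{lm:lbopt}, its expected cost is at
most $\rho(1+1/k)R+C$. Divide by $R$ and let $R$ tend to infinity.
\end{proof}

\end{document}
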